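# Equation of State and Return of Matter Domination After Preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late-time nonlinear dynamics of a massive inflaton coupled to a massless scalar through $g^2\phi^2\chi^2$. In simulations the equation of state rises towards $1/3$ after preheating and later falls again. These simulations cover a finite time, and their comoving grids eventually cannot hold the quanta into which inflatons annihilate. We prove that on every lattice, for every coupling and all initial data with a nonzero inflaton, the universe returns to matter domination. For all couplings in the broad resonance range we derive $\bar w\simeq\mathcal R/[3(\mathcal R+\mathcal Ma)]$, with constants $\mathcal M>0$ and $\mathcal R\ge0$ and a controlled error. We prove the same law in the three-dimensional continuum from a condition at a single time, which admits states arbitrarily close to radiation domination. For general continuum solutions we bound the depletion of the inflaton, with constants independent of the volume and the cutoff. We apply the results to the final state of the inflaton and to the number of e-foldings.

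## I. Introduction: Between Preheating and Inflaton Decay

When inflation ends, the energy of the universe resides in an oscillating inflaton $\phi$. Near a quadratic minimum these oscillations behave as pressureless matter [1]. A coupling to a light field $\chi$ can destroy them by parametric resonance [2], after which the fields rescatter and become turbulent [3]. The equation of state (EOS) $w=p/\epsilon$ during this period determines how observed wavelengths are related to the inflationary epoch.

Podolsky, Felder, Kofman and Peloso [4] computed the EOS on a lattice for inflaton mass $m$ and couplings near $g^2=2\times10^{-7}$. They found a jump from $0$ to $0.2$–$0.3$ at $t\approx(100$–$150)/m$. They argued that the remaining inflatons must later dominate again, but their runs ended too early to show this.

The most complete results so far are the long simulations of Antusch, Figueroa, Marschall and Torrenti [5,6], performed mostly in $2+1$ dimensions. For the couplings sampled, the EOS falls back towards zero and the energy fraction of $\chi$ becomes small. Related numerical results exist for trilinear couplings [7] and inflaton dark matter [8]. The rigorous results known to us concern homogeneous fields [9].

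Two questions remain. First, finite runs cannot determine the limit $t\to\infty$ for all couplings and initial states. Second, the process $\phi\phi\to\chi\chi$ produces quanta of comoving momentum $k\simeq ma$, which eventually exceeds the cutoff of any fixed grid. On the grid of [4] this happens at $a\approx140$. A lattice alone therefore cannot establish that the inflaton survives.

In this paper we settle the first question for the lattice equations. We settle the second for a class of continuum states specified at one time, and give a sufficient condition for general states. No Hartree, kinetic or weak-coupling approximation is made.

Section II describes the model and some exact identities. Section III states and proves the results. Section IV treats further interactions and the number of e-foldings, and Section V is a summary.

## II. The Model and Methods

We consider the classical system of [4],
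$$
\begin{aligned}
&\ddot\phi+3H\dot\phi-a^{-2}\nabla^2\phi+(m^2+g^2\chi^2)\phi=0,\\
&\ddot\chi+3H\dot\chi-a^{-2}\nabla^2\chi+g^2\phi^2\chi=0,\qquad 3M^2H^2=\epsilon .
\end{aligned}\tag{1}
$$
Here $m,g>0$, $M$ is the reduced Planck mass, and $\epsilon$ is the volume-averaged energy density. Initially $a=1$ and $H>0$.

Space is a periodic box of comoving side $L$. It is either the three-dimensional *continuum*, with smooth fields, or a finite *lattice* with the nearest-neighbour Laplacian. Time is continuous in both cases.

We write $\langle f\rangle$ for the volume average, $\|f\|^2=\langle|f|^2\rangle$, and $|f|_\infty=\max_x|f|$. A subscript $\tau$ denotes a derivative with respect to $\tau=\ln a$, and a prime one with respect to conformal time. We split $\chi=\sigma+\delta\chi$ with $\sigma=\langle\chi\rangle$. The letter $C$ denotes constants independent of time.

The energy components are
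$$
K_f=\tfrac12\|\dot f\|^2,\quad G_f=\frac{\|\nabla f\|^2}{2a^2},\quad V=\tfrac12m^2\|\phi\|^2,\quad I=\tfrac12g^2\|\phi\chi\|^2 .\tag{2}
$$
Thus $\epsilon=E_\phi+E_\chi$, with $E_\phi=K_\phi+G_\phi+V+I$ and $E_\chi=K_\chi+G_\chi$. Equations (1) give
$$
\epsilon_\tau=-3(1+w)\epsilon=-6(K_\phi+K_\chi)-2(G_\phi+G_\chi),\tag{3}
$$
so that $-3H^2\le\dot H\le0$. The energy is bounded and the cubic nonlinearity is energy-subcritical. Solutions therefore exist for all future times, and $a\to\infty$.

Virial relations are commonly used as approximate statements about time averages [5,10]. We need their exact form. Let $Q_\phi=\langle\phi\dot\phi\rangle$, $Q_\chi=\langle\delta\chi\,\delta\dot\chi\rangle$ and $Y=g^2\langle\phi^2\chi\,\delta\chi\rangle$. Then
$$
\frac{d}{dt}(a^3Q_\phi)=2a^3(K_\phi-G_\phi-V-I),\tag{4}
$$
$$
\frac{d}{dt}(a^3Q_\chi)=a^3(2K_{\delta\chi}-2G_\chi-Y).\tag{5}
$$
If $k_0$ is the lowest nonzero wave number, the Cauchy–Schwarz inequality gives
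$$
|Q_\phi|\le\frac{E_\phi}{m},\quad |Q_\chi|\le\frac{2a}{k_0}\sqrt{K_{\delta\chi}G_\chi},\quad |Y|\le\frac gm|\delta\chi|_\infty E_\phi .\tag{6}
$$

Following a standard device for damped wave equations, we add a multiple of the virials to the energy. Define
$$
Q=\tfrac32Q_\phi+Q_\chi,\qquad F=a^3(\epsilon+HQ),\qquad \Pi=E_\chi+2G_\phi+\dot\sigma^2\ge0 .
$$
Combining (3)–(5), we obtain the exact identity
$$
F_\tau=-a^3(\Pi+Y)+a^3\frac{\dot H}{H}Q .\tag{7}
$$
By (6), it implies
$$
F=a^3\epsilon\,[1+O(aH)],\qquad F_\tau=-a^3\Pi+O(aH+|\delta\chi|_\infty)\,a^3\epsilon .\tag{8}
$$

We define the oscillation-averaged EOS by
$$
\bar w=-\frac{F_\tau}{3F}=w-\frac13\frac{d}{d\tau}\ln\Big(1+\frac{HQ}{\epsilon}\Big).\tag{9}
$$
The integrals of $w$ and $\bar w$ over any interval of $\tau$ differ only by boundary terms $O(aH)$.

## III. Output of the Analysis

### A. Equation of State

Put $\nu=3g^2M^2/m^2$. There are three results.

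**i)** *On any lattice, for any $g>0$ and any initial data with $(\phi,\dot\phi)\not\equiv0$,*
$$
a^3\epsilon\to\mathcal M>0,\qquad E_\chi/\epsilon\to0,\qquad \bar w\to0 .
$$
*If $\nu>9/16$, there is a constant $\mathcal R\ge0$ such that*
$$
a^4\epsilon=\mathcal Ma+\mathcal R+O(a^{-1/4}),\qquad 
\bar w=\frac{\mathcal R+O(a^{-1/4})}{3(\mathcal R+\mathcal Ma)} .\tag{10}
$$
*In that case there are also a complex profile $A(x)$, a phase $\theta(t)$ and constants $c,c'$ such that*
$$
\big\|a^{3/2}\phi-\mathrm{Re}(Ae^{-i\theta})\big\|=O(a^{-1/4}),\qquad
\sigma=\frac{c\cos(\omega\tau+c')}{a^{3/4}}+O(a^{-1}),\tag{11}
$$
*where $\omega=\sqrt{\nu-9/16}$.*

For the mass used in [4], $\nu>9/16$ means $g^2\gtrsim5\times10^{-12}$. This includes the whole broad resonance range.

The continuum statement uses the Sobolev norm $\|f\|_*=\|(1-L^2\nabla^2)f\|$. It satisfies $|f|_\infty\le C\|f\|_*$ and $\|f_1f_2\|_*\le C\|f_1\|_*\|f_2\|_*$. Let $u=a^{3/2}\phi$, $X=a\,\delta\chi$ and $m_*^2=m^2+g^2\sigma^2$, and define
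$$
U=\|\dot u\|_*^2+a^{-2}\|\nabla u\|_*^2+m_*^2\|u\|_*^2,\qquad y^2=\|X'\|_*^2+\|\nabla X\|_*^2 .\tag{12}
$$

**ii)** *Let $\nu>9/16$, in the continuum or on a lattice. For every $\Lambda\ge1$ there is an $a_*$ with the following property. Suppose that at one time, with $a=a_1\ge a_*$, and for some $\alpha\in[1,a_1]$,*
$$
\begin{gathered}
\Lambda^{-1}\le\alpha a^3E_\phi\le\alpha a^3\epsilon\le\Lambda,\qquad \alpha U\le\Lambda,\qquad y\le\Lambda,\\
|\sigma|+|\sigma_\tau|\le\Lambda\alpha^{-1/4}a^{-3/4}.
\end{gathered}\tag{13}
$$
*Then (10) and (11) hold for all $a\ge a_1$, and*
$$
\mathcal M=a_1^3E_\phi(a_1)\,[1+O(a_1^{-3/4})].
$$
*For a given model and box, $a_*$ and the error constants depend only on $\Lambda$.*

The choice $\alpha=1$ describes states that are already matter dominated. The choice $\alpha=a_1$ with large $\Lambda$ admits states in which the inflaton carries an arbitrarily small fraction of the energy. For these states, (10) describes the entire crossover from $\bar w\approx1/3$ to $0$, with all modes $k\simeq ma$ present.

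For general continuum data, let $\epsilon_{\max}$ be the maximum of the local energy density.

**iii)** *Let $(\phi,\dot\phi)\not\equiv0$. Suppose that at late times, for some $n\ge0$ and $\gamma>0$,*
$$
|\chi|_\infty\le C\tau^n,\qquad \epsilon_{\max}\le CHa^{-\gamma},\qquad a^{-2}|\nabla^2\chi|_\infty\le CHa^{-\gamma}.\tag{14}
$$
*Then $\liminf a^3E_\phi>0$.*

In a radiation-like stage, (14) allows the density contrast to grow almost as $a^2$, or the typical comoving momentum almost as $a$. The turbulent cascades found in [3] are much slower.

We prove iii) first, then ii), and use both to prove i).

### B. Occupation Numbers

In a radiation-like stage $\chi\propto1/a$, so $\int g^2\chi^2dt$ diverges. The interaction therefore cannot be treated as an integrable perturbation. We instead include it in the definition of the particle number.

With $\varphi=a\phi$ and $W=g^2\chi^2$, the inflaton equation is
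$$
\varphi''+\Omega^2\varphi=r\varphi,\qquad \Omega^2=-\nabla^2+B,\qquad B=a^2(m^2+W),\tag{15}
$$
where $r=a''/a$ obeys $|r|\le2a^2H^2$. The positive operator $\Omega$ satisfies $\Omega\ge\mu\equiv ma$. Put $v=\Omega^{-1}\varphi'$ and define the comoving number density
$$
\mathcal N=\tfrac12\langle\varphi\,\Omega\varphi+v\,\Omega v\rangle .\tag{16}
$$
This is positive at every finite time, because (15) is linear and homogeneous in $\varphi$. Moreover,
$$
\tfrac12\big(\|\Omega\varphi\|^2+\|\Omega v\|^2\big)=a^4\big(E_\phi+HQ_\phi+\tfrac12H^2\|\phi\|^2\big)\le a^4E_\phi(1+H/m)^2 .
$$
Since $\Omega\ge\min_x\sqrt B$, it follows that
$$
a^3E_\phi\ge\frac{\mathcal N}{(1+H/m)^2}\,\min_x\sqrt{m^2+W}.\tag{17}
$$

The next estimate is an operator version of the corrected adiabatic invariant of an oscillator [11].

**Lemma.** *Split $B'=B_0+B_1$ into two real functions, with $B_1$ differentiable in time, and set*
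$$
\beta_0=\frac{|B_0|_\infty}{\mu^3},\qquad\beta_1=\frac{|B_0|_\infty+|B_1|_\infty}{\mu^3},\qquad\beta_2=\frac{|B_1'|_\infty}{\mu^4}.
$$
*While $\beta_1\le1$, there is a quantity $J$ with $|J-\mathcal N|\le\beta_1\mathcal N/4$ and*
$$
\Big|\frac{d\ln J}{dt}\Big|\le m\Big(\frac23\beta_0+\frac12\beta_1^2+\frac13\beta_2+\frac{4H^2}{m^2}\Big).\tag{18}
$$

*Proof.* For a bounded operator $Z$, the equation $\Omega\Xi+\Xi\Omega=Z$ has the unique bounded solution
$$
\mathcal LZ=\int_0^\infty e^{-s\Omega}Ze^{-s\Omega}ds,\qquad \|\mathcal LZ\|\le\frac{\|Z\|}{2\mu},
$$
where the norms are operator norms. Differentiating $\Omega^2$ gives $\Omega'=\mathcal LB'$, which is bounded even in the continuum.

Let $T=\mathcal LB_1$ and $S=\mathcal LT$. Both are symmetric. Differentiating their defining equations gives
$$
T'=\mathcal L(B_1'-\Omega'T-T\Omega'),\qquad S'=\mathcal L(T'-\Omega'S-S\Omega').
$$
Consequently
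$$
\|\Omega'\|,\|T\|\le\tfrac12\beta_1\mu^2,\qquad\|S\|\le\tfrac14\beta_1\mu,\qquad\|S'\|\le\tfrac14(\beta_2+\beta_1^2)\mu^2 .
$$

The equations of motion are $\varphi'=\Omega v$ and $v'=-\Omega\varphi+r\Omega^{-1}\varphi-\Omega^{-1}\Omega'v$. They yield
$$
\mathcal N'=\tfrac12\langle\varphi\,\Omega'\varphi-v\,\Omega'v\rangle+r\langle\varphi v\rangle .
$$
Define $J=\mathcal N+\langle\varphi Sv\rangle$. The derivative of the added term cancels the part $T$ of $\Omega'$, leaving
$$
\begin{aligned}
J'={}&\tfrac12\langle\varphi(\mathcal LB_0)\varphi-v(\mathcal LB_0)v\rangle+r\langle\varphi v+\varphi S\Omega^{-1}\varphi\rangle\\
&+\langle\varphi(S'-S\Omega^{-1}\Omega')v\rangle .
\end{aligned}
$$
Now use $\|\varphi\|^2+\|v\|^2\le2\mathcal N/\mu$. This gives $|J-\mathcal N|\le\beta_1\mathcal N/4$ and
$$
|J'|\le\mu\mathcal N\Big(\frac{\beta_0}2+\frac{3H^2}{m^2}+\frac{\beta_2}4+\frac{3\beta_1^2}8\Big).
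$$
Since $\mathcal N\le4J/3$, (18) follows. ∎

*Proof of iii).* Take $B_0=0$. We have
$$
\begin{aligned}
B'&=a^3[2H(m^2+W)+\dot W],\\
B''&=a^4[(2\dot H+6H^2)(m^2+W)+5H\dot W+\ddot W],\\
\ddot W&=2g^2[\dot\chi^2+a^{-2}\chi\nabla^2\chi-3H\chi\dot\chi-g^2\phi^2\chi^2].
\end{aligned}
$$
Each of $H^2$, $\dot\chi^2$ and $\phi^2\chi^2$ is at most $C\epsilon_{\max}$. By (14),
$$
\beta_1^2+\beta_2+H^2/m^2\le C\tau^{4n}e^{-\gamma\tau}H .
$$
Thus $\beta_1\to0$. Since $H\,dt=d\tau$, the right side of (18) is integrable in time. Hence $\mathcal N$ has a finite positive limit, and (17) proves the claim. ∎

### C. Fluctuations and Effective Masses

The rescaled fields obey
$$
\ddot u-a^{-2}\nabla^2u+m_*^2u=\big[\tfrac32\dot H+\tfrac94H^2-g^2(2\sigma\,\delta\chi+\delta\chi^2)\big]u,\tag{19}
$$
$$
X''-\nabla^2X=rX-g^2\big(u^2\chi-\langle u^2\chi\rangle\big).\tag{20}
$$
Because $\delta\chi$ has zero mean, $\|\delta\chi\|_*\le Cy/a$. Differentiating (12) therefore gives
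$$
U_\tau\le C\Big[H+|\sigma\sigma_\tau|+\frac y{aH}\Big(|\sigma|+\frac ya\Big)\Big]U,\tag{21}
$$
$$
|y_\tau|\le C\Big[aHy+\frac{\|u\|_*^2}{aH}\Big(|\sigma|+\frac ya\Big)\Big].\tag{22}
$$
The right side of (22) also bounds the $\tau$ derivative of $y_0=(\|X'\|^2+\|\nabla X\|^2)^{1/2}$.

The mean field $\sigma$ needs separate treatment, because its only mass is the oscillating one induced by $\phi$. Suppose that $\sigma$ and $\delta\chi$ are bounded and that $aH$ is small, and put
$$
\delta=\Pi/\epsilon+|\delta\chi|_\infty+aH .
$$
The volume average of the $\chi$ equation and the identity (4) give, respectively,
$$
\frac{d}{dt}(a^3\dot\sigma)=-g^2a^3\langle\phi^2\rangle\sigma+O(a^3\epsilon|\delta\chi|_\infty),
$$
$$
m_*^2a^3\langle\phi^2\rangle=a^3\epsilon[1+O(\delta)]-\frac12\frac d{dt}(a^3Q_\phi).
$$
Let $f(\sigma)=g^2\sigma/m_*^2$ and $\pi=a^3(\dot\sigma-\frac12fQ_\phi)$. The rapidly oscillating term cancels in $\dot\pi$:
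$$
\dot\pi=-a^3\epsilon\,\big[f+O(\delta|\sigma|+|\dot\sigma|+|\delta\chi|_\infty)\big].
$$
Normalize this momentum as $P=\pi/\sqrt{a^3F/3M^2}$. By (8), the denominator is $a^3H[1+O(aH)]$ and $F_\tau/F=O(\delta)$. We obtain a damped oscillator in $\tau$,
$$
\begin{aligned}
\sigma_\tau&=P+O\big(\delta\,(|\sigma|+|P|)\big),\\
P_\tau&=-\tfrac32P-3M^2f(\sigma)+O\big(\delta\,(|\sigma|+|P|)+|\delta\chi|_\infty\big).
\end{aligned}\tag{23}
$$
Here $3M^2f=\nu\sigma+O(|\sigma|^3)$. For $\nu>9/16$, the variable $z=P+(\frac34+i\omega)\sigma$ has modulus comparable to $|\sigma|+|\sigma_\tau|$ and satisfies
$$
z_\tau=\big(-\tfrac34+i\omega\big)z+O\big((\delta+|z|^2)|z|+|\delta\chi|_\infty\big).\tag{24}
$$
The exponent $3/4$ is the familiar one for a field with mass proportional to $H$ in a matter era [12].

*Proof of ii).* Let $\zeta=\alpha^{1/4}a^{3/4}|z|$. Consider the maximal interval starting at $a_1$ on which
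$$
(2\Lambda)^{-1}\le\alpha a^3E_\phi\le\alpha a^3\epsilon\le2\Lambda,\quad y\le2\Lambda,\quad\zeta\le\Lambda_1,\quad\alpha U\le\Lambda_2 .\tag{25}
$$
We choose $\Lambda_1$, then $\Lambda_2$, then $a_*$, so that none of the outer bounds is ever attained. In this proof $C_\Lambda$ depends only on $\Lambda$, while $C$ and $O(\cdot)$ may also depend on $\Lambda_1$ and $\Lambda_2$.

On this interval $H$ equals $\alpha^{-1/2}a^{-3/2}$ within a factor $C_\Lambda$, and $|\delta\chi|_\infty\le C_\Lambda/a$. Since $a^2\delta\dot\chi=X'-aHX$, we also have
$$
a^3\Pi=\frac{y_0^2}{2a}+O(a^{-3/2}).\tag{26}
$$

*The mean field.* These estimates give $\delta+|z|^2\le C_\Lambda\alpha/a+Ca^{-1/2}$. Because $\alpha\le a_1$, the integral of this over $\tau$ is at most $C_\Lambda+1$ once $a_*$ is large. By (24),
$$
\zeta_\tau\le C_\Lambda\big[(\delta+|z|^2)\zeta+(\alpha/a)^{1/4}\big].
$$
Gronwall's inequality bounds $\zeta$ by a constant depending only on $\Lambda$. We take $\Lambda_1$ to be twice that constant.

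*The inflaton norm.* The bracket in (21) is at most $(\alpha/a)^{1/4}$ times a constant depending only on $\Lambda$ and $\Lambda_1$. So $\alpha U$ is bounded by another such constant, and we take $\Lambda_2$ to be twice it.

*The radiation and the total energy.* Equations (22) and (8) give $|y_\tau|\le Ca^{-1/4}$ and $F_\tau\le Ca^{-1/2}F$. Hence $y$ and $\alpha a^3\epsilon$ stay below $\Lambda+Ca_1^{-1/4}$.

*The inflaton energy.* From (1) and (4),
$$
\frac d{d\tau}\Big[a^3\big(E_\phi+\tfrac32HQ_\phi\big)\Big]
=a^3\Big[-2G_\phi+g^2\langle\phi^2\chi\chi_\tau\rangle+\frac{3\dot H}{2H}Q_\phi\Big].\tag{27}
$$
We have $|u|_\infty^2\le C/\alpha$, $\|\chi\|\le Ca^{-3/4}$ and $\|\chi_\tau\|\le\sqrt6M$. The right side is therefore $O(\alpha^{-1}a^{-3/4})$, and $\alpha a^3E_\phi$ changes by at most $Ca_1^{-3/4}$.

For large $a_*$, these estimates improve all the bounds in (25), so the interval extends to infinity. Since $a^3E_\chi\to0$, they also give the stated value of $\mathcal M$.

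It remains to extract the asymptotics. By (22), $y_0^2/2=\mathcal R+O(a^{-1/4})$ for some $\mathcal R\ge0$. Also $a^3Y=O(a^{-7/4})$ and $a^3HQ=O(a^{-3/2})$. Equations (7) and (26) become
$$
F_\tau=-\mathcal R/a+O(a^{-5/4}).
$$
Integrating from infinity gives $F=\mathcal M+\mathcal R/a+O(a^{-5/4})$. As $\mathcal Ma\ge1/(2\Lambda)$, this proves (10).

Next put $\dot\theta=m_*$ and $\xi=(u+i\dot u/m_*)e^{i\theta}$. Equation (19) gives $\|\dot\xi\|\le C\alpha^{-1/2}a^{-7/4}$, that is, $\|\xi_\tau\|\le Ca^{-1/4}$. Thus $\xi$ converges to a profile $A$ at the rate stated in (11).

Finally, the error in (24) is now $O(a^{-1})$. Integrating the equation for $e^{(3/4-i\omega)\tau}z$ from infinity gives the formula for $\sigma$. ∎

### D. Arbitrary Initial Data

*Proof of i).* On a finite lattice all norms are equivalent, so
$$
|\phi|_\infty+|\dot\chi|_\infty\le CH,\qquad|\delta\chi|_\infty+|\nabla^2\chi|_\infty\le CaH,\qquad\epsilon_{\max}\le CH^2 .\tag{28}
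$$

*Step 1: $H\to0$.* Otherwise $H$ decreases to a positive limit, and (3) makes the kinetic and gradient energies integrable in $t$. Write the left side of (4) as $a^3(\dot Q_\phi+3HQ_\phi)$. The quantity $Q_\phi$ is bounded and obeys $|Q_\phi|\le C\sqrt{K_\phi}$, so $V+I$ has zero long-time average. Then so does $\epsilon$, a contradiction.

*Step 2: $aH\to0$.* Let $F_2=a^2(\epsilon+\frac32HQ_\phi)$. From (3) and (4),
$$
\frac{dF_2}{d\tau}=-a^2(4K_\chi+E_\phi+2G_\phi)+\frac32a^2\Big(\frac{\dot H}H-H\Big)Q_\phi .
$$
Once $H\le m/12$, the last term is at most $a^2E_\phi/2$ and $F_2>0$. Hence $a^2\epsilon$ converges and $\int a^2(K_\chi+E_\phi)\,d\tau<\infty$.

In particular $aH$ is bounded, and so is $a^2HQ_\chi$. Equations (5), (6) and (28) then give
$$
a^2G_\chi\le-\frac d{d\tau}(a^2HQ_\chi)+Ca^2(K_\chi+E_\phi).
$$
So $a^2\epsilon$ is integrable in $\tau$, and its limit is zero.

*Step 3: $a^3\epsilon$ converges.* By (8) and (28), $F_\tau\le-a^3\Pi+CaHF$ at late times. Step 2 implies $F\le Ca^{1/3}$, and therefore $aH\le Ca^{-1/3}$. The coefficient $aH$ is thus integrable in $\tau$. It follows that $a^3\epsilon\to\mathcal M\ge0$ and $\int a^3\Pi\,d\tau<\infty$.

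*Step 4: $\mathcal M>0$.* By (28), $|\chi_\tau|_\infty\le C$, and (14) holds with $n=\gamma=1$. Result iii) applies.

*Step 5: $\sigma\to0$.* We now know that $\mathcal N$ has a positive limit, that $a^3E_\phi$ is bounded and that $\delta\chi\to0$. Inequality (17) therefore bounds $\sigma$. Since $|\sigma_\tau|\le\sqrt6M$, $P$ is bounded too. By Steps 3 and 4, the errors in (23) are integrable in $\tau$.

The function $\frac12P^2+\frac32M^2\ln(m_*^2/m^2)$ then has derivative $-\frac32P^2$ plus an integrable term. So $P$ is square integrable. It is also uniformly continuous, and hence $P\to0$. Integrating (23) over unit intervals of $\tau$ now gives $f(\sigma)\to0$. As $\sigma$ is bounded, $\sigma\to0$.

*Step 6: decay rates.* We have $U\le C$, $y\le Ca^{1/2}$, and $H$ comparable to $a^{-3/2}$. Equation (22) becomes
$$
y_\tau\le C\big(a^{-1/2}y+a^{1/2}|\sigma|\big).\tag{29}
$$
Thus $y=o(a^{1/2})$ and $\Pi/\epsilon\to0$. By (8), $\bar w\to0$. This proves the first part of i).

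For $\nu>9/16$ we alternate between (24) and (29), using $|\delta\chi|_\infty\le Cy/a$ and the integrability of $\delta$:

- From $y=O(a^{1/2})$ and $z\to0$, (24) gives $z=O(a^{-1/2})$.
- Then (29) gives $y=O(\tau)$.
- Now $|z|^2$ is integrable, and (24) gives $z=O(a^{-3/4})$.
- Then (29) gives $y=O(1)$.

So (13) holds at all late times with $\alpha=1$ and a fixed $\Lambda$. Result ii) yields (10) and (11). ∎

## IV. Cosmological Implications of the Results

### A. Incomplete Decay of the Inflaton

Adding daughter fields does not restore radiation domination. For $W=\sum_ig_i^2\chi_i^2$ with all $g_i>0$, the quantities $\sigma$, $P$ and $z$ become vectors, with $m_*^2=m^2+\sum_i g_i^2\sigma_i^2$ and $f_i=g_i^2\sigma_i/m_*^2$. The proofs are otherwise unchanged, with $\nu>9/16$ imposed on each coupling where it was needed. For a quadratic potential, this proves the final EOS and energy partition found numerically in [6] for any number of daughter fields.

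A self-interaction $\frac14\lambda\chi^4$ with $\lambda>0$ leads to a simpler criterion.

*For $\lambda>0$, $a^3\epsilon$ converges for every solution. Its limit is positive if $(\phi,\dot\phi)\not\equiv0$ and $\epsilon_{\max}/\epsilon\le Ca^\gamma$ for some $\gamma<1$.*

This condition makes no reference to the spectrum, and it is automatic on a lattice.

*Proof.* Include $V_\lambda=\frac14\lambda\langle\chi^4\rangle$ in $E_\chi$. Now $\|\chi\|\le C\epsilon^{1/4}$, so we may use the full virial $Q_\chi=\langle\chi\dot\chi\rangle$. It obeys
$$
\frac d{dt}(a^3Q_\chi)=2a^3(K_\chi-G_\chi-I-2V_\lambda).
$$
Averaging both virial identities as in Step 1 gives $H\to0$.

Identity (7) now holds with $Y=0$ and $\Pi=E_\chi+2G_\phi+2I$, and $|HQ|\le C\sqrt H\,\epsilon$. Thus $F_\tau\le C\sqrt H\,F$. As in Step 3, $a^3\epsilon$ converges and $H\le Ca^{-3/2}$.

In the Lemma take $B_1=(m^2a^2)'$ and $B_0=(a^2W)'$. Then
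$$
\beta_0\le C\epsilon_{\max}^{3/4},\qquad\beta_1=\beta_0+2H/m,\qquad\beta_2\le6H^2/m^2 .
$$
All three tend to zero, and $\int\beta_0\,dt\le C\int a^{3(\gamma-1)/4}d\tau<\infty$. The other terms of (18) are integrable too, and (17) completes the proof. ∎

### B. Final State of the Inflaton

The return to matter domination has been attributed to the homogeneous mode, with the fluctuations diluting as radiation [6]. Equation (11) shows that every inflaton mode eventually dilutes as matter. The field freezes into the comoving pattern $A(x)$, with $\mathcal M=\frac12m^2\langle|A|^2\rangle$.

The final share of the homogeneous mode is $|\langle A\rangle|^2/\langle|A|^2\rangle$. By ii) with $\alpha=1$, any smooth nonzero profile is reproduced up to $O(a_1^{-1/4})$ by suitable data at $a_1$. This share can therefore be arbitrarily small. Matter domination returns whether or not the field becomes homogeneous again.

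Results i) and ii) also show that the cutoff is harmless at late times. Take a three-dimensional lattice solution with $\nu>9/16$ at large $a_1$, and use its mode amplitudes as continuum data. These satisfy (13) with $\alpha=1$ and a $\Lambda$ independent of $a_1$. The continuum solution then obeys (10), with the same $\mathcal M$ up to $O(a_1^{-3/4})$.

### C. Number of E-foldings

Let $a_e$ and $\epsilon_e$ refer to the end of inflation. Suppose that an additional weak interaction converts the remaining inflatons to radiation at $a=a_r$, in the usual sudden approximation. The intervening history contributes
$$
\Delta_r=-\frac14\ln\frac{a_r^4\epsilon_r}{a_e^4\epsilon_e}
$$
to the number of e-foldings $N(k)$. If $a_r$ lies in the range of (10) and $\mathcal R>0$, then
$$
\Delta_r=-\frac14\ln\frac{\mathcal R}{a_e^4\epsilon_e}-\frac14\ln\Big(1+\frac{\mathcal Ma_r}{\mathcal R}\Big)+O\Big(\frac{a_r^{-1/4}}{\mathcal R+\mathcal Ma_r}\Big).\tag{30}
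$$

The first term corresponds to the estimate $-(0.6$–$0.8)$ of [4]. Since $\mathcal M>0$, the second term is always present, and it is small only if $a_r\ll\mathcal R/\mathcal M$. For late decay,
$$
\Delta_r\simeq-\frac1{12}\ln\frac{\epsilon_e}{\epsilon_r}+\frac13\ln\frac{a_e^3\epsilon_e}{\mathcal M}.
$$
The whole nonlinear stage then enters through the single number $\mathcal M$. Shifts of this kind were evaluated numerically in [5,7].

## V. Summary

We have determined the late-time equation of state in the $g^2\phi^2\chi^2$ model of preheating. The return to matter domination, anticipated in [4] and observed in [5,6], holds on every lattice, for every coupling and for all data with a nonzero inflaton. For $g^2>3m^2/(16M^2)$ it follows the law (10), and the inflaton freezes into a generally inhomogeneous pattern. Under the one-time condition (13), the same law holds without a cutoff through the whole crossover from radiation to matter domination.

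Three questions remain open.

i) We have not computed $\mathcal M$ and $\mathcal R$ from the inflationary initial state, nor a numerical value of $a_*$. The height and timing of the initial jump in the EOS still come from simulations.

ii) For arbitrary continuum data, survival of the inflaton is conditional on (14), or on the density-contrast bound of Section IV A. We have not excluded solutions that concentrate or cascade faster than these conditions allow.

iii) As in [4–6], the fields are classical and the metric is homogeneous. Quantum scattering and gravitational clustering lie outside the system (1).

## References

[1] M. S. Turner, Phys. Rev. D **28**, 1243 (1983).

[2] L. Kofman, A. D. Linde and A. A. Starobinsky, Phys. Rev. Lett. **73**, 3195 (1994); Phys. Rev. D **56**, 3258 (1997).

[3] S. Yu. Khlebnikov and I. I. Tkachev, Phys. Rev. Lett. **77**, 219 (1996); R. Micha and I. I. Tkachev, Phys. Rev. D **70**, 043538 (2004).

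[4] D. Podolsky, G. N. Felder, L. Kofman and M. Peloso, Phys. Rev. D **73**, 023501 (2006), arXiv:hep-ph/0507096.

[5] S. Antusch, D. G. Figueroa, K. Marschall and F. Torrenti, arXiv:2005.07563; arXiv:2112.11280.

[6] S. Antusch, K. Marschall and F. Torrenti, arXiv:2206.06319.

[7] S. Antusch, K. Marschall and F. Torrenti, arXiv:2507.13465.

[8] O. Lebedev and J.-H. Yoon, arXiv:2105.05860.

[9] A. D. Rendall, arXiv:gr-qc/0611088; G. Leon *et al.*, arXiv:2102.05495.

[10] K. D. Lozanov and M. A. Amin, Phys. Rev. Lett. **119**, 061301 (2017); D. G. Figueroa and F. Torrenti, JCAP **02** (2017) 001.

[11] R. M. Kulsrud, Phys. Rev. **106**, 205 (1957).

[12] A. D. Linde, arXiv:hep-th/9601083.
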